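\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Multiplicative Thom-Sebastiani by separation of variables]{Multiplicative Thom-Sebastiani for Bernstein-Sato polynomials by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula $b_{fg}(s)=b_f(s)b_g(s)$, due to Lee and to Shi and Zuo, for the Bernstein-Sato polynomial of a product of regular functions on two smooth complex algebraic varieties. Once the functional equation is written out, the only tool needed is division with remainder in $\C[s]$.
\end{abstract}

\maketitle

\section{Introduction}

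Let $X$ be a smooth complex algebraic variety with sheaf of differential operators $\mathcal{D}_X$, and let $f\neq 0$ be a regular function on $X$. The polynomials $b(s)\in\C[s]$ for which
$$
b(s)f^s\in\mathcal{D}_X[s]\cdot f^{s+1}
$$
form a nonzero ideal, by a theorem going back to Bernstein \cite{Ber72}. Its monic generator $b_f(s)$ is the Bernstein-Sato polynomial of $f$. From its roots one can read off both the eigenvalues of Milnor monodromy \cite{Mal83} and the log canonical threshold \cite{Kol97}.

Budur \cite[\S 2.11]{Bud12} and Popa \cite{Pop21} asked how this invariant behaves when functions in separate variables are multiplied. The answer was found independently by Lee \cite[Theorem 1.1]{Lee24} and by Shi and Zuo \cite[Theorem 3.2]{SZ24}, and the purpose of this note is to give a simpler proof of it.

\begin{theorem}[Lee, Shi--Zuo]\label{main thm}
Suppose that $f$ and $g$ are nonzero regular functions on smooth complex algebraic varieties $X$ and $Y$, respectively. Then the function $fg\colon (x,y)\mapsto f(x)g(y)$ on $X\times Y$ satisfies
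$$
b_{fg}(s)=b_f(s)b_g(s).
$$
\end{theorem}

It is easy to see that $b_{fg}$ divides $b_fb_g$ and is divisible by $\lcm(b_f,b_g)$, so the difficulty lies in the multiplicities of the common roots. We handle it by separating variables. After cancelling $(fg)^s$, a functional equation for $fg$ takes the form
$$
b_{fg}(s)=\sum_{i=1}^n u_i(x,s)\,v_i(y,s),\qquad u_i=\frac{P_i\cdot f^{s+1}}{f^s},\quad v_i=\frac{Q_i\cdot g^{s+1}}{g^s},
$$
for differential operators $P_i$ and $Q_i$. Take $n$ as small as possible. Then the $v_i$ are linearly independent over $\C[s]$, and since the left side does not depend on $x$, no $u_i$ depends on $x$. So $P_i\cdot f^{s+1}=u_if^s$ is itself a functional equation for $f$, and $b_f$ divides $u_i$. Likewise $b_g$ divides $v_i$, so $b_fb_g$ divides every term of the sum.

The reduction of the theorem to a question about $\C[s]$-modules is common to this proof and the earlier ones, and the modules $M_f$ used below appear, in filtered form, in \cite{SZ24}. The difference is in how that question is settled. Lee passes to finitely generated modules by flatness and colimits, puts two inclusions in Smith normal form, and compares the resulting least common multiples one prime at a time. Shi and Zuo filter by the order of differential operators, prove a formula for intersections of tensor products of free modules of possibly infinite rank, and then work in the associated graded ring of a regular local ring. Xu and Zuo, who recently extended the theorem to ideals in polynomial rings, follow the latter route for this step, with a monomial order in place of the graded ring \cite[Proposition 3.5]{XZ26}. The proof below replaces these arguments by the choice of a shortest sum. It uses no filtrations, flatness, tensor products over $\C[s]$, or structure theory of modules.

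Both of its ingredients are classical. The linear independence of the factors in a shortest sum of products is a familiar fact about tensors over a field, and we carry it over to $\C[s]$ by the usual Euclidean descent on degrees.

\subsection{Outline of the paper}

In \S\ref{setup} we write out the functional equation and deduce Theorem \ref{main thm} from a lemma on shortest sums, which is proved in \S\ref{lemma sec}. Two further uses of the lemma, not needed for the theorem, are recorded in \S\ref{remarks}.

\section{The setup and proof of the theorem}\label{setup}

Choose finite covers of $X$ and $Y$ by nonempty affine open sets $X_i$ and $Y_j$. The products $X_i\times Y_j$ cover $X\times Y$, and a Bernstein-Sato polynomial is the least common multiple of those on the members of an open cover. Since $\lcm_{i,j}(p_iq_j)=\lcm_i(p_i)\lcm_j(q_j)$ for monic polynomials $p_i,q_j$, it suffices to treat the case $X=\Spec R$, $Y=\Spec S$. We can then work with the rings $D_X$, $D_Y$, $D_{X\times Y}$ of global differential operators; see \cite[Chapter 1]{HTT08} for background.

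Recall that $D_X[s]$ acts on $R_f[s]f^s$, with $R[s]$ acting by multiplication and $\theta\in\Der_\C(R)$ by
\begin{equation}\label{action}
\theta\cdot uf^s=\Big(\theta(u)+su\,\frac{\theta(f)}{f}\Big)f^s .
\end{equation}
Consider the $\C[s]$-module
$$
M_f=\{u\in R_f[s] \mid uf^s\in D_X[s]\cdot f^{s+1}\}.
$$
Let $U$ be the nonempty set of closed points of $X$ at which $f\neq0$. Evaluating coefficients at points identifies $R_f[s]$ with a module of functions $U\to\C[s]$, the constant functions being the elements of $\C[s]$. The definition of $b_f$ now reads:
\begin{equation}\label{constants}
\text{the constant functions in $M_f$ are the multiples of $b_f$ in $\C[s]$.}
\end{equation}
The same applies to $M_g\subset S_g[s]$, whose elements we view as functions on the set $W$ of closed points of $Y$ at which $g\neq 0$.

Because $D_{X\times Y}=D_X\otimes_\C D_Y$, each element of $D_{X\times Y}[s]$ is a finite sum of products $PQ$ with $P\in D_X[s]$ and $Q\in D_Y[s]$. Vector fields on either factor kill functions on the other, so \eqref{action} gives
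\begin{equation}\label{product}
PQ\cdot(fg)^{s+1}=uv\,(fg)^s\quad\text{if } P\cdot f^{s+1}=uf^s \text{ and } Q\cdot g^{s+1}=vg^s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main thm}]
Taking $u=b_f$ and $v=b_g$ in \eqref{product} shows that $b_{fg}$ divides $b_fb_g$. Conversely, by \eqref{product}, a functional equation for $b_{fg}$ yields $u_i\in M_f$ and $v_i\in M_g$ such that
$$
b_{fg}=\sum_{i=1}^n u_i(x)v_i(y)\qquad\text{for all } x\in U,\ y\in W .
$$
Choose such an identity with $n$ minimal. By Lemma \ref{main lemma} below, all the $u_i$ and $v_i$ are constant. By \eqref{constants}, $b_f$ divides each $u_i$ and $b_g$ divides each $v_i$. Hence $b_fb_g$ divides $b_{fg}$.
\end{proof}

\section{Main lemma}\label{lemma sec}

Let $U$ and $W$ be any nonempty sets. Let $M$ be a $\C[s]$-module of functions $U\to\C[s]$ and $N$ a $\C[s]$-module of functions $W\to\C[s]$, with pointwise operations. By an \emph{expression of length $n$} for a polynomial $b\in\C[s]$ we mean an identity
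$$
b=u_1v_1+\dots+u_nv_n,\qquad u_i\in M,\quad v_i\in N,
$$
of functions on $U\times W$.

\begin{lemma}\label{main lemma}
In an expression for $b$ of minimal length, all the functions $u_i$ and $v_i$ are constant.
\end{lemma}

\begin{proof}
Let $n$ be the minimal length. We claim that in every expression of length $n$ the $v_i$ are linearly independent over $\C[s]$. If not, then among all expressions of length $n$ and all relations $\sum_i a_iv_i=0$ with $a_i\in\C[s]$, choose a pair in which a nonzero coefficient of the least possible degree occurs. After reordering, this coefficient is $a_1$. For $i\geq2$ write $a_i=q_ia_1+r_i$ with $\deg r_i<\deg a_1$, and put $v_1'=v_1+\sum_{i\geq2}q_iv_i\in N$. Then
$$
b=u_1v_1'+\sum_{i\geq2}(u_i-q_iu_1)v_i
\qquad\text{and}\qquad
a_1v_1'+\sum_{i\geq2}r_iv_i=0 .
$$
This is again an expression of length $n$ with a relation, so all the $r_i$ vanish by the choice of $a_1$. Therefore $a_1v_1'=0$, so $v_1'=0$, and $b$ has an expression of length $n-1$. This contradiction proves the claim.

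Now for any $x,x'\in U$ we have, as functions on $W$,
$$
\sum_{i=1}^n\big(u_i(x)-u_i(x')\big)v_i=b-b=0 .
$$
By the claim, $u_i(x)=u_i(x')$ for all $i$. So the $u_i$ are constant, and by symmetry so are the $v_i$.
\end{proof}

\section{Additional remarks}\label{remarks}

\subsection{Generalized $b$-functions}

Keep $X$ and $Y$ affine. Let $E$ be a left $D_X$-module on which $f$ acts bijectively, and let $0\neq e\in E$. Formula \eqref{action} makes $E[s]f^s$ a $D_X[s]$-module. Let $b_{ef^s}$ be the generator, monic or zero, of the ideal of all $b\in\C[s]$ with $b\,ef^s\in D_X[s]\cdot ef^{s+1}$. Given similar data $0\neq e'\in E'$ for $g$, the element $e\otimes e'$ of $E\otimes_\C E'$ satisfies
$$
b_{(e\otimes e')(fg)^s}=b_{ef^s}\,b_{e'g^s}.
$$
For $E=R_f$ and $E'=S_g$ this is noted in \cite[\S4.4]{Lee24}.

To prove it, let $U$ be the set of $\C$-linear forms $\lambda$ on $E$ with $\lambda(e)=1$, and define $W$ likewise from $e'$. As $U$ spans the dual of $E$, applying these forms to coefficients identifies $E[s]$ with a module of functions $U\to\C[s]$, and the constant function $b$ corresponds to $be$. Thus \eqref{constants} holds for the module $\{u\in E[s]\mid uf^s\in D_X[s]\cdot ef^{s+1}\}$ and the polynomial $b_{ef^s}$. The proof in \S\ref{setup} now applies, with evaluation at $(x,y)$ replaced by $\lambda\otimes\mu$ for $(\lambda,\mu)\in U\times W$.

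\subsection{Bernstein-Sato polynomials of ideals}

Let $X$ and $Y$ be affine spaces, and let $I\subset R$ be generated by nonzero elements $f_1,\dots,f_r$. In \cite[\S2]{XZ26} the polynomial $b_I$ is described as the monic generator of $M_{X,I}\cap\C[s]$, where $s=s_1+\dots+s_r$ and $M_{X,I}$ is a certain $\C[s]$-submodule of
$$
R_{f_1\cdots f_r}[s_1,\dots,s_r]=R_{f_1\cdots f_r}[s_2,\dots,s_r][s].
$$
This ring consists of $\C[s]$-valued functions on $\{f_1\cdots f_r\neq0\}\times\C^{r-1}$. For a nonzero ideal $J\subset S$, Lemma \ref{main lemma} therefore shows that the polynomials in $s$ of the form $\sum_i u_iv_i$, with $u_i\in M_{X,I}$ and $v_i\in M_{Y,J}$, are exactly the multiples of $b_Ib_J$. This recovers \cite[Proposition 3.5]{XZ26}. The passage from there to the equality $b_{IJ}=b_Ib_J$ still requires the other arguments of that paper.

\end{document}
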